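\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Commutators, Fourier multipliers and nuclearity]
{Finite rank commutators, Fourier multipliers and nuclearity on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Delgado and Ruzhansky that describes the
Fourier multipliers relative to an elliptic operator on a compact manifold. It rests
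on one observation: the commutator of an operator with a finite rank orthogonal
projection is bounded as soon as the operator and its adjoint are defined on the
range of the projection. The argument also identifies the exact hypothesis under
which the multiplier formula holds. We then read off the criteria for boundedness,
for Schatten classes and for $r$-nuclearity from expansions into rank one operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a positive elliptic pseudo-differential operator of order $\nu>0$ on a
closed manifold $M$ of dimension $n$. Expansion in the eigenfunctions of $E$ provides
a Fourier analysis on $M$, as in Seeley \cite{See69}, in which the coefficient
$\widehat f(\ell)$ is the column of coordinates of the projection $P_\ell f$ of $f$
onto the $\ell$-th eigenspace. The main theorem of Delgado and Ruzhansky
\cite[Theorem 4.1]{DR} says, under suitable hypotheses on an operator
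$T:C^\infty(M)\to L^2(M)$, that four properties of $T$ are the same: preserving the
eigenspaces, commuting with the $P_\ell$, commuting with $E$, and having the form
\[
\widehat{Tf}(\ell)=\sigma_T(\ell)\widehat f(\ell)
\]
for a sequence of matrices $\sigma_T(\ell)$, called the symbol. For such operators
they deduce that
\begin{align}
T\in\mathscr L(L^2(M))&\iff \sup_\ell\|\sigma_T(\ell)\|_{op}<\infty,\label{EQ:i1}\\
T\in S_r(L^2(M))&\iff \sum_\ell\|\sigma_T(\ell)\|_{S_r}^r<\infty
\qquad(0<r<\infty),\label{EQ:i2}
\end{align}
together with a trace formula and a sufficient condition for $r$-nuclearity between
$L^p$-spaces. Here the Schatten class $S_r$ consists of the compact operators $T$
whose singular values $s_k$, that is, the eigenvalues of $|T|=(T^*T)^{1/2}$ with
multiplicity, satisfy $\|T\|_{S_r}^r:=\sum_k s_k^r<\infty$. In this note we give a
simpler proof of the main theorem, in full generality, and of these consequences.

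Differential operators commuting with $E$ were studied by Greenfield and Wallach
\cite{GW}. The results of \cite{DR} were announced in \cite{DR-note}, and they extend
work on compact Lie groups \cite{DR-nuc,DR-Sch}. The main theorem is restated in the
survey \cite{DR-survey} and is a basic tool in the study of global hypoellipticity
in \cite{AK,KM}. The only proof of it that we know is the original one.

That proof is elementary, but it treats the properties separately. The multiplier
formula is derived by a Fourier series computation under a hypothesis on $T^*$.
Commutation with the $P_\ell$ is derived by a second series argument when $T$ is
bounded, and by a third when $T$ is continuous on distributions. We replace all three
by the identity
\begin{equation}\label{EQ:key}
(P_\ell T-TP_\ell)f=\sum_{m=1}^{d_\ell}
\Big((f,T^*e_\ell^m)\,e_\ell^m-(f,e_\ell^m)\,Te_\ell^m\Big),
\end{equation}
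where $e_\ell^1,\dots,e_\ell^{d_\ell}$ is an orthonormal basis of the range of
$P_\ell$. The sum is finite, so the commutator is bounded even when $T$ is not, and
it can be tested on a basis. The multiplier formula is then the relation
$P_\ell T=TP_\ell$ written in coordinates. The result is slightly stronger than the
original. Commutation with the $P_\ell$ is equivalent to the multiplier formula for
every linear $T$. The hypothesis on $T^*$, restricted to eigenfunctions, is necessary
for that formula. It also follows from continuity on distributions, so the two need
not both be assumed, as they are in \cite{AK,KM}.

The ingredients are classical. Theorem \ref{THM:abstract} is a version for unbounded
operators of the familiar fact that a subspace reduces an operator exactly when its
projection commutes with it \cite[Chapter II, \S3]{Con}. We obtain \eqref{EQ:i1} and
\eqref{EQ:i2} at once from the Schmidt expansion \cite[Chapter II]{GK}, taken in
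each block. The two steps that involve $E$ itself are condensed from \cite{DR}, and
the rank one expansion in Theorem \ref{THM:nuc} is also theirs. No result of
\cite{DR} is assumed.

Section \ref{SEC:abstract} contains the argument in an abstract Hilbert space.
Section \ref{SEC:Fourier} records the facts about $E$ that are needed, and the main
theorem is proved in Section \ref{SEC:invariant}. Section \ref{SEC:nuclearity} deals
with $r$-nuclearity, including that of the negative powers of $I+E$.

The indices $j,\ell$ always run over $\N_0=\{0,1,2,\dots\}$, inner products are
linear in the first variable, and $\delta_{j\ell}$ is Kronecker's symbol.

\section{Multipliers in Hilbert spaces}
\label{SEC:abstract}

Let a complex Hilbert space $\Hcal$ be the orthogonal sum of finite dimensional
subspaces $H_j$, with orthogonal projections $P_j$ and orthonormal bases
$\{e_j^k\}_{k=1}^{d_j}$. Let $\Hcal^\infty\subset\Hcal$ be a linear subspace
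containing every $H_j$. We put $\widehat f(j,k):=(f,e_j^k)$, so that
$\widehat f(j):=(\widehat f(j,k))_k\in\C^{d_j}$ is the column of coordinates of
$P_jf$. For any linear $T:\Hcal^\infty\to\Hcal$ we define
\begin{equation}\label{EQ:symbol}
\sigma_T(\ell)_{mk}:=(Te_\ell^k,e_\ell^m),\qquad 1\le m,k\le d_\ell .
\end{equation}
Thus $\sigma_T(\ell)$ is the matrix of $P_\ell T|_{H_\ell}$. As usual,
$g\in\Dom(T^*)$ means that the functional $f\mapsto(Tf,g)$ on $\Hcal^\infty$ is
bounded in the norm of $\Hcal$.

\begin{thm}\label{THM:abstract}
For a linear operator $T:\Hcal^\infty\to\Hcal$ consider the conditions:
\begin{itemize}
\item[(A)] $T(H_j)\subset H_j$ for all $j$.
\item[(B)] There are matrices $\sigma(\ell)\in\C^{d_\ell\times d_\ell}$ with
$\widehat{Te_j^k}(\ell,m)=\sigma(\ell)_{mk}\delta_{j\ell}$ for all $j,k,\ell,m$.
\item[(C)] There are matrices $\sigma(\ell)\in\C^{d_\ell\times d_\ell}$ with
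$\widehat{Tf}(\ell)=\sigma(\ell)\widehat f(\ell)$ for all $\ell$ and all
$f\in\Hcal^\infty$.
\item[(D)] $P_\ell T=TP_\ell$ on $\Hcal^\infty$ for all $\ell$.
\item[$(*)$] $e_j^k\in\Dom(T^*)$ for all $j,k$.
\end{itemize}
Then
\[
\mathrm{(A)}\iff\mathrm{(B)},\qquad\quad
\mathrm{(C)}\iff\mathrm{(D)}\iff\big[\,\mathrm{(A)}\text{ and }(*)\,\big].
\]
In both {\rm (B)} and {\rm (C)} one necessarily has $\sigma=\sigma_T$.
\end{thm}

Since bounded operators satisfy $(*)$, this contains all the assertions of
\cite[Theorem 2.1]{DR}. We call $T$ a \emph{Fourier multiplier} if it satisfies (C).

\begin{proof}
Both (A) and (B) say that $Te_j^k\perp H_\ell$ for $\ell\ne j$. The case $\ell=j$ of
(B) only says that $\sigma=\sigma_T$. It remains to close a cycle of three
implications.

\smallskip
(A) and $(*)$ $\Longrightarrow$ (D). By $(*)$, formula \eqref{EQ:key} holds for
$f\in\Hcal^\infty$, so $P_\ell T-TP_\ell$ is bounded. By (A), both $P_\ell T$ and
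$TP_\ell$ equal $\delta_{j\ell}T$ on $H_j$. The $H_j$ span a dense subspace, so the
commutator is zero.

\smallskip
(D) $\Longrightarrow$ (C). We have $P_\ell Tf=P_\ell^2Tf=P_\ell T(P_\ell f)$. In
coordinates this reads $\widehat{Tf}(\ell)=\sigma_T(\ell)\widehat f(\ell)$.

\smallskip
(C) $\Longrightarrow$ (A) and $(*)$. Taking $f=e_j^k$ gives (B), with the same
matrices, and hence (A). The bound
$|(Tf,e_\ell^m)|\le\|\sigma(\ell)\|_{op}\|f\|$ gives $(*)$.
\end{proof}

The next statement combines \cite[Theorems 2.3 and 2.5]{DR}.

\begin{thm}\label{THM:Schatten}
Let $T:\Hcal^\infty\to\Hcal$ be a Fourier multiplier and let $0<r<\infty$. Then
\begin{equation}\label{EQ:norms}
\|T\|_{\mathscr L(\Hcal)}=\sup_\ell\|\sigma_T(\ell)\|_{op},\qquad
\|T\|_{S_r(\Hcal)}^r=\sum_\ell\|\sigma_T(\ell)\|_{S_r}^r ,
\end{equation}
where each left-hand side is taken to be infinite if $T$ has no extension in the
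class concerned. If $T\in S_1(\Hcal)$, then $\Tr T=\sum_\ell\Tr\sigma_T(\ell)$.
\end{thm}

\begin{proof}
Let $s_{\ell k}\ge0$ be the singular values of the matrix $\sigma_T(\ell)$. Its
singular value decomposition gives orthonormal bases $\{u_\ell^k\}_k$ and
$\{v_\ell^k\}_k$ of $H_\ell$ with $Tu_\ell^k=s_{\ell k}v_\ell^k$. By (D),
\begin{equation}\label{EQ:Schmidt}
Tf=\sum_\ell P_\ell Tf=\sum_\ell TP_\ell f
=\sum_{\ell,k}s_{\ell k}\,(f,u_\ell^k)\,v_\ell^k,\qquad f\in\Hcal^\infty .
\end{equation}
So $T=UD$ on $\Hcal^\infty$, where $U:u_\ell^k\mapsto v_\ell^k$ is unitary and $D$
is diagonal in the orthonormal basis $\{u_\ell^k\}\subset\Hcal^\infty$, with entries
$s_{\ell k}$. Hence $\|T\|=\sup s_{\ell k}$, and $|T|=D$ when this is finite. Now
$D$ is compact exactly when its entries tend to zero, which they do if
$\sum s_{\ell k}^r<\infty$, and its entries are its eigenvalues with multiplicity.
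This proves \eqref{EQ:norms}. The trace formula is \eqref{EQ:symbol} summed over
$\ell$ and $m=k$.
\end{proof}

\begin{rem}
Condition (A) alone is not enough for Theorem \ref{THM:Schatten}. Suppose that
$\Hcal^\infty$ is larger than the algebraic span of the $H_j$. Take a linear
functional $\varphi\ne0$ on $\Hcal^\infty$ vanishing on that span, and a vector
$g\ne0$. Then $Tf:=\varphi(f)g$ satisfies (A) with $\sigma_T=0$, but is unbounded.
The word `invariant' in \cite[Theorems 2.3 and 4.3]{DR} must therefore be understood
to include the formula in (C), which the proof there uses. For bounded operators (A)
and (C) are equivalent.
\end{rem}

\section{Eigenfunction expansions for an elliptic operator}
\label{SEC:Fourier}

From now on $M$ is a compact smooth manifold of dimension $n$ without boundary, with a
smooth positive density $dx$. We write $\Psi^\mu(M)$ for the pseudo-differential
operators with local symbols in $S^\mu_{1,0}$. We fix an elliptic operator
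$E\in\Psi^\nu(M)$, $\nu>0$, with $(Ef,f)\ge0$ for all $f\in C^\infty(M)$.

The following facts, which underlie the definition of the Fourier coefficients, are
standard \cite[Chapter I]{Shu}. The operator $E$ acts continuously on $C^\infty(M)$
and on $\Dcal'(M)$. Its distinct eigenvalues form a sequence
$0\le\lambda_0<\lambda_1<\cdots$. The eigenspaces
\begin{equation}\label{EQ:Hj}
H_j:=\{u\in\Dcal'(M):\ Eu=\lambda_ju\}
\end{equation}
are finite dimensional subspaces of $C^\infty(M)$, and their orthogonal sum is
$L^2(M)$. We use the notation of Section \ref{SEC:abstract} for these $H_j$, with
$\Hcal=L^2(M)$ and $\Hcal^\infty=C^\infty(M)$.

In Section \ref{SEC:nuclearity} we also need that the $H_j$ span a dense subspace of
$L^p(M)$ for $1\le p<\infty$. For an integer $N>n/(2\nu)$, the elliptic estimate and
the Sobolev embedding give $\|f\|_{L^\infty}\le C\|(I+E)^Nf\|_{L^2}$ on
$C^\infty(M)$. Applying this to $f-\sum_{j\le J}P_jf$ shows that the Fourier series
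of a smooth function converges uniformly, and the density follows.

\section{Invariant operators on compact manifolds}
\label{SEC:invariant}

We come to the main theorem.

\begin{thm}\label{THM:main}
For a linear operator $T:C^\infty(M)\to L^2(M)$ consider the conditions:
\begin{itemize}
\item[(i)] $T(H_j)\subset H_j$ for all $j$.
\item[(ii)] $TEe_j^k=ETe_j^k$ for all $j$ and $1\le k\le d_j$.
\item[(iii)] There are matrices $\sigma(\ell)\in\C^{d_\ell\times d_\ell}$ with
$\widehat{Te_j^k}(\ell,m)=\sigma(\ell)_{mk}\delta_{j\ell}$ for all $j,k,\ell,m$.
\item[(iv)] There are matrices $\sigma(\ell)\in\C^{d_\ell\times d_\ell}$ with
$\widehat{Tf}(\ell)=\sigma(\ell)\widehat f(\ell)$ for all $\ell$ and all
$f\in C^\infty(M)$.
\item[(v)] $TP_j=P_jT$ on $C^\infty(M)$ for all $j$.
\end{itemize}
Conditions {\rm (i)--(iii)} are equivalent. Conditions {\rm (iv)} and {\rm (v)} are
equivalent, and they hold if and only if {\rm (i)} holds and every $e_j^k$ lies in
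$\Dom(T^*)$. In particular, all five are equivalent if
$C^\infty(M)\subset\Dom(T^*)$. In {\rm (iii)} and {\rm (iv)} one has
$\sigma=\sigma_T$.

If $T$ has a continuous linear extension $\Dcal'(M)\to\Dcal'(M)$, then
$C^\infty(M)\subset\Dom(T^*)$, and {\rm (i)--(v)} are also equivalent to
\begin{itemize}
\item[(vi)] $TE=ET$ on $L^2(M)$.
\end{itemize}
\end{thm}

The conditions are numbered as in \cite[Theorem 4.1]{DR}, where the range of $k$ in
(ii) is misprinted as $1\le k\le j$. The equalities in (ii) and (vi) are equalities
of distributions. Operators that are continuous on $\Dcal'(M)$ and satisfy these
conditions are called \emph{strongly invariant} in \cite{DR}.

\begin{proof}
Since $(ET-TE)e_j^k=(E-\lambda_j)Te_j^k$, the equivalence of (i) and (ii) is the
definition \eqref{EQ:Hj} of $H_j$. Conditions (i), (iii), (iv), (v) are (A), (B),
(C), (D), so Theorem \ref{THM:abstract} gives the rest of the first part.

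Let $T$ be continuous on $\Dcal'(M)$. For $g\in C^\infty(M)$ the functional
$f\mapsto\langle Tf,\overline g\rangle$ is continuous on $\Dcal'(M)$, hence on
$L^2(M)$, so $g\in\Dom(T^*)$. Finally, $ET-TE:L^2(M)\to\Dcal'(M)$ is continuous, so
it is zero if and only if it vanishes on the basis. Thus (vi) is equivalent to (ii).
\end{proof}

\begin{rem}
The same lines prove \cite[Theorem 2.2]{DR}, in which $E$ is replaced by an operator
$E_o\in\mathscr L(\Hcal)$ with $E_oe_j^k=\lambda_je_j^k$. Indeed,
$H_j\subset\ker(E_o-\lambda_j)$, with equality if the $\lambda_j$ are distinct. So
(A) implies that $T$ and $E_o$ commute on the basis, and the converse holds for
distinct $\lambda_j$. For bounded $T$, commuting on the basis is the same as
commuting on $\Hcal$.
\end{rem}

Theorem \ref{THM:Schatten} with $\Hcal=L^2(M)$ now gives
\cite[Theorems 4.3 and 5.1]{DR}:

\begin{cor}
Let $T$ satisfy {\rm (iv)}; for example, let $T$ be strongly invariant, or let $T$ be
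bounded on $L^2(M)$ and satisfy {\rm (i)}. Then \eqref{EQ:i1} and \eqref{EQ:i2} hold,
with the norms given by \eqref{EQ:norms}. If $T$ is of trace class, then
$\Tr T=\sum_\ell\Tr\sigma_T(\ell)$.
\end{cor}

\section{Applications to $r$-nuclearity on $L^p(M)$}
\label{SEC:nuclearity}

Let $0<r\le1$. Following Grothendieck \cite{Gro}, an operator $T:X\to Y$ between
Banach spaces is \emph{$r$-nuclear} if $Tx=\sum_i x_i'(x)y_i$ for some $x_i'\in X'$
and $y_i\in Y$ with $\sum_i\|x_i'\|^r\|y_i\|^r<\infty$. As $r\le1$, any such series
converges in operator norm. In this section $1\le p_1,p_2<\infty$, the exponent
conjugate to $p_1$ is $q_1$, and $\tilde p:=\max\{0,1-2/p\}$ for $1\le p\le\infty$.

The following theorem contains \cite[Theorem 8.3]{DR}, which is stated for strongly
invariant operators. The proof there passes through the integral kernel of $T$ and a
characterisation of the kernels of $r$-nuclear operators. Neither is needed.

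\begin{thm}\label{THM:nuc}
Let $T:L^{p_1}(M)\to L^{p_2}(M)$ be bounded and linear, with $T(H_j)\subset H_j$ for
all $j$, and define $\sigma_T$ by \eqref{EQ:symbol}. Suppose that
$\|e_\ell^m\|_{L^\infty}\le\Lambda(\ell,m)$ and
\[
\sum_\ell\sum_{m,k=1}^{d_\ell}|\sigma_T(\ell)_{mk}|^r\,
\Lambda(\ell,m)^{\tilde p_2r}\,\Lambda(\ell,k)^{\tilde q_1r}<\infty .
\]
Then $T$ is $r$-nuclear from $L^{p_1}(M)$ to $L^{p_2}(M)$.
\end{thm}

\begin{proof}
Since $\|e_\ell^m\|_{L^2}=1$ and $M$ has finite volume, H\"older's inequality gives
$\|e_\ell^m\|_{L^p}\le C\Lambda(\ell,m)^{\tilde p}$ for $1\le p\le\infty$. So
\[
Sf:=\sum_{\ell,m,k}\sigma_T(\ell)_{mk}\,(f,e_\ell^k)\,e_\ell^m
\]
is an $r$-nuclear operator from $L^{p_1}(M)$ to $L^{p_2}(M)$, by definition. It
agrees with $T$ on the $e_j^k$, whose span is dense in $L^{p_1}(M)$. Hence $T=S$.
\end{proof}

In \cite[Corollary 8.8]{DR} this criterion is combined with H\"ormander's local Weyl
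law to show that $(I+E)^{-\alpha/\nu}$ is $r$-nuclear from $L^{p_1}(M)$ to
$L^{p_2}(M)$ when
\[
\alpha>\frac nr+(\tilde p_2+\tilde q_1)\frac{n-1}{2}.
\]
By Seeley's theorem \cite{See67}, for classical $E$ as in \cite{DR} this power
belongs to $\Psi^{-\alpha}(M)$. If we expand in exponentials in a chart instead of in
eigenfunctions, the Weyl law is not needed and the second term disappears. The
argument localises the one given for the torus in \cite{DR-nuc}; see \cite{CDR} for
related criteria for Fourier integral operators.

\begin{prop}
If $A\in\Psi^{-\alpha}(M)$ and $\alpha>n/r$, then $A$ extends to an $r$-nuclear
operator from $L^{p_1}(M)$ to $L^{p_2}(M)$.
\end{prop}

\begin{proof}
By a finite partition of unity it suffices to treat $f\mapsto A(\chi f)$, where
$\chi$ is smooth and compactly supported in a chart identified with $(0,1)^n$. Choose
$\psi,\theta\in C_c^\infty((0,1)^n)$ with $\psi=1$ near $\supp\chi$ and $\theta=1$
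near $\supp\psi$. For $\xi\in\Z^n$ let $w_\xi(x):=\psi(x)e^{2\pi ix\cdot\xi}$, and
let $c_\xi(f)$ be the $\xi$-th Fourier coefficient of $\chi f$ on the unit cube. Then
$|c_\xi(f)|\le C\|f\|_{L^{p_1}}$. For smooth $f$ we have
$\chi f=\sum_\xi c_\xi(f)w_\xi$ in $C^\infty(M)$, and therefore
\begin{equation}\label{EQ:local}
A(\chi f)=\sum_{\xi\in\Z^n}c_\xi(f)\,Aw_\xi .
\end{equation}

We use two basic facts \cite[\S\S2--4]{Shu}: the kernel of a pseudo-differential
operator is smooth off the diagonal, and a properly supported operator $B$ of order
$-\alpha$ has the symbol $e^{-ix\cdot\eta}B(e^{ix\cdot\eta})\in S^{-\alpha}_{1,0}$.
By the first, $(1-\theta)A\psi$ has a smooth kernel, so integration by parts shows
that $\|(1-\theta)Aw_\xi\|_{L^\infty}$ decreases rapidly in $\xi$. The second,
applied to $B=\theta A\psi$, gives
$\|\theta Aw_\xi\|_{L^\infty}\le C(1+|\xi|)^{-\alpha}$. As $\alpha r>n$, it follows
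that $\sum_\xi\|Aw_\xi\|_{L^{p_2}}^r<\infty$. The right-hand side of
\eqref{EQ:local} is thus the required $r$-nuclear extension.
\end{proof}

\end{document}
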